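\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\eps}{\epsilon}
\newcommand{\tod}{\overset{d}{\longrightarrow}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\mix}{mix}
\DeclareMathOperator*{\argmin}{arg\,min}

\begin{document}

\title{\bf Uniformly Valid Encompassing Tests for Value at Risk and Expected Shortfall under Misspecification on the Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study encompassing tests for Value at Risk (VaR) and Expected Shortfall (ES) forecasts with constrained combination weights. The existing boundary theory for these tests presumes that the optimal combination is correctly specified. Without this premise, the Wald test can reject a true null hypothesis with probability arbitrarily close to one half. We derive the limit law of the estimator under misspecification and construct a test that controls its asymptotic size uniformly over the null hypothesis. Its validity needs no identification, density or rank condition and no knowledge of the binding constraints, and it covers all horizons of smaller order than the sample size. In regular problems, the test attains the Neyman--Pearson power bound whenever this bound is attainable. At corners of the null hypothesis, it is at least as powerful as the least favorable likelihood ratio test at a slightly smaller level. This reduction in level can be made arbitrarily small, but it cannot be removed.
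\end{abstract}

\noindent{\it Keywords}: inference on the boundary, misspecification, uniform size, forecast combination, multi-step forecasts\\
{\it JEL}: C12, C52, C58

\section{Introduction}

Market risk regulation rests on forecasts of the Value at Risk (VaR) and the Expected Shortfall (ES), often at horizons of several days. Fissler and Ziegel (2016) show that this pair admits strictly consistent loss functions. One can therefore ask whether a forecast \emph{encompasses} a rival, that is, whether no combination of the two has a smaller expected loss (Giacomini and Komunjer, 2005; Dimitriadis and Schnaitmann, 2021).

Dimitriadis, Liu and Schnaitmann (2020), henceforth DLS, develop such tests for convex combinations and for combinations that keep the ES below the VaR. The tested weights then lie on the boundary of the parameter space. Building on Andrews (1999, 2001), their main theorem shows that the estimator converges to the projection of a Gaussian vector on a tangent cone. Their Wald test takes its critical values from this law. The theory is pointwise, requires knowing which nuisance constraints bind, and treats the optimal combination as the true conditional VaR and ES.

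The last premise excludes much of the null hypothesis, because a forecast can encompass its rival without being correct. The expected loss may then rise at first order as soon as the rival receives positive weight, so that the constraint carries a positive Lagrange multiplier. The limit law depends on such multipliers and on the distances of the nuisance weights from the boundary. Neither can be estimated consistently on the relevant scale.

This article extends the theory of DLS in three ways. First, Theorem \ref{thm:limit} gives the limit law under misspecification. Under correct specification, it yields their main theorem with ergodicity in place of mixing and with second moments of the score. Theorem \ref{thm:wald} shows that their Wald test is not valid on the larger null hypothesis. Second, our main result, Theorem \ref{thm:size}, provides a test that is uniformly valid on this hypothesis. The minimizer of the expected loss need not be unique, the Hessian need not exist, and the variance of the score may be singular. Third, Theorems \ref{thm:power} and \ref{thm:bound} show that in regular problems this generality costs no power where the null hypothesis is locally flat, and that some concession is unavoidable at corners.

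Several strands of the literature treat parts of this problem. Dimitriadis and Schnaitmann (2021) allow misspecification at interior points. Ketz (2018), Fan and Shi (2023), Cavaliere et al.\ (2025), Fry (2026) and Shedden and Ekvall (2026) obtain uniform validity near the boundary. Like Lee et al.\ (2026), they work with an asymptotically centered score, which rules out positive multipliers. Such multipliers are allowed in the pointwise theory of Shapiro (1989) and in the confidence sets of Hsieh et al.\ (2022), Li (2025) and Canen and Song (2025). Takatsu and Kuchibhotla (2025) dispense with regularity conditions by splitting the sample. Testing a subvector by projecting a confidence set for the whole parameter is in general conservative. We know of no earlier subvector test that is uniformly valid under arbitrary multipliers and identification failure, and also efficient in regular cases.

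Our construction draws on known ideas. We invert first-order conditions, as do Hsieh et al.\ (2022) and Canen and Song (2025), and we screen nuisance values before applying a sharper statistic, as do Chaudhuri and Zivot (2011). The calibration on a linearized problem is related to Kaido et al.\ (2019). The restriction to a ball follows Berger and Boos (1994), Silvapulle (1996) and McCloskey (2017), and Elliott et al.\ (2015) likewise revert to a standard test away from the nonstandard region. Al Mohamad et al.\ (2020) and Cox and Shi (2023) give adaptive critical values for convex polyhedra. Our local null sets need not be convex, and their estimates need not have stable faces. The new ingredient is a calibration that applies to every closed set, is stable under perturbations of that set, and incurs no Bonferroni loss at half-spaces.

Section \ref{sec:theory} presents the theory and Section \ref{sec:conclusion} concludes. Appendix \ref{app:proofs} proves the theorems, using three lemmas from Appendix \ref{app:technical}.

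\section{Theory}\label{sec:theory}

\subsection{Setup and Notation}

Let $(Z_t)_{t\in\mathbb Z}$ be a stationary process with natural filtration $\mathcal F_t$. The target $Y_{t+h}$ is a fixed function of $Z_{t+h},Z_{t+h-1},\dots$, such as an $h$-day aggregate return. Its conditional distribution and expectation given $\mathcal F_t$ are denoted by $F_t$ and $\E_t$. The vectors $\hat{\boldsymbol q}_t$ and $\hat{\boldsymbol e}_t$ collect the competing VaR and ES forecasts at level $\alpha\in(0,1)$, and are fixed functions of $Z_t,Z_{t-1},\dots$. We observe $W_t=(Y_{t+h},\hat{\boldsymbol q}_t,\hat{\boldsymbol e}_t)$ for $t=1,\dots,T$.

The parameter space $\Theta\subset\R^k$ is compact and convex. The link functions $g^q_t(\theta)=g^q(\hat{\boldsymbol q}_t,\hat{\boldsymbol e}_t,\theta)$ and $g^e_t(\theta)=g^e(\hat{\boldsymbol q}_t,\hat{\boldsymbol e}_t,\theta)$ are continuously differentiable on a compact convex set $\Theta^+$ that contains $\Theta$ in its interior. With $I_t=\mathbf 1\{Y_{t+h}\le g_t^q\}$, and suppressing the argument $\theta$, the loss and the score are
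\begin{align*}
\rho_t&=(I_t-\alpha)\mathfrak g(g^q_t)-I_t\,\mathfrak g(Y_{t+h})+\phi'(g^e_t)\Big(g^e_t-g^q_t+\frac{I_t(g^q_t-Y_{t+h})}{\alpha}\Big)-\phi(g^e_t),\\
\psi_t&=\nabla g^q_t\Big(\mathfrak g'(g^q_t)+\frac{\phi'(g^e_t)}{\alpha}\Big)(I_t-\alpha)+\nabla g^e_t\,\phi''(g^e_t)\Big(g^e_t-g^q_t+\frac{I_t(g^q_t-Y_{t+h})}{\alpha}\Big).
\end{align*}
Here $\mathfrak g$ is nondecreasing and $C^2$, and $\phi$ is $C^3$ with $\phi',\phi''>0$ on an open interval containing the values of $g^e_t$. We write $L=\E\rho_t$ and $s=\E\psi_t$, denote the corresponding sample means by $L_T$ and $s_T$, and put $A_t=\sup_{\Theta^+}|\psi_t|$. Throughout, $\rho_t(\theta)$ and $A_t$ are integrable and $\Prob(Y_{t+h}=g^q_t(\theta))=0$ for each $\theta$. The latter holds whenever $F_t$ is continuous.

Let $\rho_t^0$ and $\rho_t^1$ be the smooth functions obtained by setting $I_t$ to zero and one. The difference $\rho^1_t-\rho^0_t$ has the sign of $g^q_t-Y_{t+h}$, so $\rho_t=\max(\rho^0_t,\rho^1_t)$. Along a segment, the derivatives of the two branches agree almost everywhere on the set where the branches coincide. Hence
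\begin{equation}\label{eq:ftc}
\rho_t(\theta+v)-\rho_t(\theta)=\int_0^1\psi_t(\theta+uv)^\top v\,du ,
\end{equation}
and $\nabla L=s$ by dominated convergence. If the links are $C^2$, put $B_t=\max_{i}\sup_{\Theta^+}\|\nabla^2\rho^i_t\|$. As a maximum of two convex functions,
\begin{equation}\label{eq:convex}
\theta\mapsto\rho_t(\theta)+\tfrac12B_t|\theta|^2\quad\text{is convex, with subgradient}\quad\psi_t(\theta)+B_t\theta .
\end{equation}

We write $d(x,K)$ for the Euclidean distance from $x$ to $K$. For nonempty closed sets, $K_j\to K$ means that $d(\cdot,K_j)\to d(\cdot,K)$ locally uniformly. Every sequence with $d(0,K_j)$ bounded has a convergent subsequence (Rockafellar and Wets, 1998, Chapter 4). The vector $\xi$ is standard normal in $\R^k$. The significance level is $\tau\in(0,1/2)$, and $z_\tau=\Phi^{-1}(1-\tau)$.

\subsection{The Encompassing Hypothesis}

\begin{definition}[Encompassing]
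For a nonempty closed set $\Theta_0\subset\Theta$, the hypothesis $\mathbb H_0$ states that some minimizer $\theta^0$ of $L$ over $\Theta$ belongs to $\Theta_0$.
\end{definition}

The leading example is the convex link of DLS,
\[
g^e_t=\theta_3+\theta_1\hat e_{1,t}+(1-\theta_1)\hat e_{2,t},\qquad g^q_t=\theta_4+\theta_2\hat q_{1,t}+(1-\theta_2)\hat q_{2,t},
\]
with $\Theta=[0,1]^2\times[-C_0,C_0]^2$. Their \emph{joint} test takes $\Theta_0=\{\theta_1=\theta_2=1\}$, and their \emph{auxiliary} test takes $\Theta_0=\{\theta_1=1\}$. The model is \emph{correctly specified} if $g^q_t(\theta^0)$ and $g^e_t(\theta^0)$ are the VaR and ES of $F_t$. In that case $\E_t\psi_t(\theta^0)=0$.

In general, a minimizer only satisfies $-s(\theta^0)\in N(\theta^0)$, where
\[
N(\theta)=\{\nu:\nu^\top(\tilde\theta-\theta)\le0\text{ for all }\tilde\theta\in\Theta\}
\]
is the normal cone. Under $\mathbb H_0$, the equation $s(\theta)+\nu=0$ thus has a solution in the closed set
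\[
\cM=\{(\theta,\nu):\theta\in\Theta_0,\ \nu\in N(\theta)\}.
\]
We call $\nu$ the multiplier. We will use repeatedly that
\begin{equation}\label{eq:monotone}
(\tilde\nu-\nu)^\top(\tilde\theta-\theta)\ge0\qquad\text{for }\nu\in N(\theta),\ \tilde\nu\in N(\tilde\theta).
\end{equation}

\subsection{Asymptotic Theory on the Boundary under Misspecification}

In this subsection, the law of the data and the horizon are fixed, and $\hat\theta_T$ minimizes $L_T$ over $\Theta$.

\begin{assumption}\label{ass:limit}\mbox{}
\begin{enumerate}[label=(\Alph*)]
\item $\Theta$ is a polytope and $L$ has a unique minimizer $\theta^0$ on it.
\item The process $Z_t$ is ergodic.
\item The links are $C^2$, $\E A_t^2<\infty$ and $\E B_t<\infty$.
\item $F_t$ has a continuous density, and $J_t(\theta)=\nabla\E_t\psi_t(\theta)$ satisfies $\E\sup_{\Theta^+}\|J_t\|<\infty$.
\item Let $\mathcal C$ be the tangent cone of $\Theta$ at $\theta^0$, and let $\Lambda=\{\lambda\in\mathcal C:s(\theta^0)^\top\lambda=0\}$. The matrix $H=\E J_t(\theta^0)$ satisfies $\lambda^\top H\lambda>0$ on $\Lambda\setminus\{0\}$.
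\item $G_T:=\sqrt T\,(s_T(\theta^0)-s(\theta^0))\tod G\sim\mathcal N(0,\cI)$, where $\cI$ is nonsingular.
\end{enumerate}
\end{assumption}

\begin{theorem}\label{thm:limit}
Under Assumption \ref{ass:limit},
\[
\sqrt T(\hat\theta_T-\theta^0)\tod\hat\lambda=\argmin_{\lambda\in\Lambda}\big\{G^\top\lambda+\tfrac12\lambda^\top H\lambda\big\},
\]
and the minimizer is almost surely unique. Under correct specification, $\Lambda=\mathcal C$, and the asymptotic normality in (F) follows from (B) and (C).
\end{theorem}

Under correct specification, this is the limit in Theorem 1 of DLS. We do not need their $\beta$-mixing, their moments of order above two, or a positive Lipschitz density. In return, we ask that the links extend slightly beyond $\Theta$, as affine links do, and that second derivatives be integrable. The form of the limit is that of Shapiro (1989). The weak dependence conditions become possible because \eqref{eq:convex} lets us replace empirical process theory by a convexity argument in the tradition of Pollard (1991) and Niemiro (1992).

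The Wald statistic of DLS for the joint test is $T(\hat\beta-\beta_*)^\top\hat V^{-1}(\hat\beta-\beta_*)$. Here $\hat\beta=(\hat\theta_1,\hat\theta_2)$, $\beta_*=(1,1)$, and $\hat V$ estimates the corresponding block of $H^{-1}\cI H^{-1}$. Its critical value is computed from the law of $\hat\lambda$ with $\mathcal C$ in place of $\Lambda$. The difference between the two cones matters.

\begin{theorem}\label{thm:wald}
Consider the joint test with the convex link, $h=1$, $\mathfrak g=0$ and $\phi(x)=-\log(-x)$. For every $\delta>0$, there is an i.i.d.\ law that satisfies $\mathbb H_0$ and Assumption \ref{ass:limit} and has the following properties. The first VaR forecast is exact, and the first ES forecast errs by at most $\delta$. The Wald test, computed with consistent estimators of $H$ and $\cI$, rejects with probability at least $1/2-\delta$ for all large $T$.
\end{theorem}

Misspecification-robust covariance estimators therefore do not repair the test. A positive multiplier pins the ES weight at one, while the quadratic form continues to treat it as random and strongly correlated with the VaR weight.

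\subsection{A Uniformly Valid Encompassing Test}

From now on, the horizon $h=h_T$ may grow with $T$, subject only to $n:=T/h\to\infty$. We set
\[
\eps=1/\log n,\qquad \ell=\lceil\exp\sqrt{\log n}\,\rceil .
\]
We estimate $n\Var(s_T(\theta))$ by the centered estimator of Newey and West (1987),
\[
\hat\Sigma(\theta)=\frac1{hT}\sum_{t,u=1}^T\Big(1-\frac{|t-u|}{h\ell}\Big)_+\big(\psi_t(\theta)-s_T(\theta)\big)\big(\psi_u(\theta)-s_T(\theta)\big)^\top .
\]
Let $D(\theta)$ be the matrix with columns $\frac\ell2[s_T(\theta+\iota_j/\ell)-s_T(\theta-\iota_j/\ell)]$, where $\iota_1,\dots,\iota_k$ are the unit vectors. Let $\hat H(\theta)$ be its Frobenius projection on the symmetric matrices with all eigenvalues at least $\eps$.

\subsubsection*{The Critical Value}

Fix a baseline $z>0$, by default $z=z_\tau$. Fix a tolerance $\gamma\in(0,\tau)$ and define $R$ by $\Prob(|\xi|>R)=\gamma$. For a closed set $K\ni0$ and $c\ge z$, let
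\begin{align*}
\cA(K,c)&=\{x:d(x,K)\le z\}\cup\{x:|x|\le R,\ d(x,K)\le c\},\\
c(K)&=\min\{c\ge z:\Prob(\xi\in\cA(K,c))\ge1-\tau\},
\end{align*}
and write $\cA(K)=\cA(K,c(K))$. The minimum exists and is at most $\max(z,R)$. We thus start from the acceptance region that is optimal for a half-space. We enlarge it only if its probability is too small, and only inside a fixed ball.

\subsubsection*{The Test}

For $(\theta,\nu)\in\cM$ and positive definite matrices $M$ and $S$, let
\[
K(\theta,\nu;M,S)=\big\{\sqrt n\,S^{-1/2}[M(\tilde\theta-\theta)+\tilde\nu-\nu]:(\tilde\theta,\tilde\nu)\in\cM\big\}.
\]
This set is closed and contains zero. Put
\[
\hat x(\theta,\nu)=-\sqrt n\,\hat\Sigma(\theta)^{-1/2}(s_T(\theta)+\nu),\qquad
\hat K(\theta,\nu)=K(\theta,\nu;\hat H(\theta),\hat\Sigma(\theta)).
\]
The distance $d(\hat x,\hat K)$ is the smallest studentized residual of the linearized first-order condition over the null hypothesis.

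\begin{definition}[The test]\label{def:test}
A pair $(\theta,\nu)\in\cM$ is a \emph{candidate} if
\[
L_T(\theta)\le\min_\Theta L_T+\eps\qquad\text{and}\qquad\sqrt n\,|s_T(\theta)+\nu|\le1/\eps .
\]
A candidate is \emph{retained} if $\lambda_{\min}(\hat\Sigma(\theta))<\eps$, or else if $\hat x(\theta,\nu)\in\cA(\hat K(\theta,\nu))$. The test rejects $\mathbb H_0$ if no candidate is retained.\footnote{Where measurability is in question, probabilities are outer probabilities.}
\end{definition}

\begin{assumption}\label{ass:size}
For constants $C<\infty$, $r>2$ and $a>r/(r-2)$:
\begin{enumerate}[label=(\Alph*),start=7]
\item The strong mixing coefficients of $W_t$ satisfy $\mix(jh)\le Cj^{-a}$ for all $j\ge1$.
\item $\E A_t^r\le C$.
\end{enumerate}
\end{assumption}

For fixed $h$, these are the mixing size and the score moment used by DLS, with strong mixing in place of $\beta$-mixing. For growing $h$, condition (G) accommodates the overlap of aggregate returns. Let $\mathcal P_T$ be the set of all laws that satisfy Assumption \ref{ass:size}, and let $\mathcal P_{T,0}$ be the subset on which $\mathbb H_0$ holds.

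\begin{theorem}\label{thm:size}
If $h_T/T\to0$, the test of Definition \ref{def:test} satisfies
\begin{equation}\label{eq:size}
\limsup_{T\to\infty}\ \sup_{P\in\mathcal P_{T,0}}P(\text{reject})\le\tau .
\end{equation}
Its rejection probability tends to one uniformly over the laws in $\mathcal P_T$ with $\min_{\Theta_0}L-\min_\Theta L\ge2\eps$.
\end{theorem}

Assumption \ref{ass:limit} is not used here. The proof also allows $\Theta_0$ to vary with $T$, so that inverting the test yields uniformly valid confidence sets for any subvector of a minimizer.

\subsection{Local Power and Its Limits}

We study power along sequences $P_T\in\mathcal P_T$ that are regular in the following sense. The model may be misspecified, and the multipliers and distances to the boundary may drift at any rate. Let $\theta^0=\theta^0_T$ minimize $L$ over $\Theta$, and let $\Sigma_T=n\Var(s_T(\theta^0))$.

\begin{assumption}\label{ass:power}\mbox{}
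\begin{enumerate}[label=(\Alph*),start=9]
\item The links are $C^2$ and $\E B_t\le C$.
\item For each $\delta>0$, $\liminf_T\inf\{L(\theta)-L(\theta^0):\theta\in\Theta,\ |\theta-\theta^0|\ge\delta\}>0$.
\item Within distance $1/C$ of $\theta^0$, the Hessian of $L$ exists and is H\"older continuous, uniformly in $T$. The eigenvalues of $H_T=\nabla^2L(\theta^0)$ and of $\Sigma_T$ lie in $[1/C,C]$.
\end{enumerate}
\end{assumption}

The position of the null hypothesis relative to the truth is described by
\[
K_T=\big\{\sqrt n\,\Sigma_T^{-1/2}[s(\theta^0)+H_T(\theta-\theta^0)+\nu]:(\theta,\nu)\in\cM\big\},\qquad\Delta_T=d(0,K_T).
\]
By \eqref{eq:monotone}, $\Delta_T=0$ if and only if $\mathbb H_0$ holds. If $K_T\to K$, the limit problem is to test whether the mean of a Gaussian vector with identity covariance lies in $K$, the true mean being zero. The likelihood ratio test rejects when the distance to $K$ is large. Its least favorable critical value is
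\[
c^{\rm LF}_\tau(K)=\min\{c\ge0:\Prob(d(y+\xi,K)>c)\le\tau\text{ for all }y\in K\}.
\]

\begin{theorem}\label{thm:power}
Suppose that Assumptions \ref{ass:size} and \ref{ass:power} hold, and let $\pi_T=P_T(\text{reject})$.
\begin{enumerate}[label=(\alph*)]
\item If $\Delta_T\to\infty$, then $\pi_T\to1$.
\item If $K_T\to K$ and $c^*=\sup_{y\in K}c(K-y)$, then
\[
\Prob(d(\xi,K)>c^*)\le\liminf_T\pi_T\le\limsup_T\pi_T\le\Prob(d(\xi,K)>z).
\]
We always have $c^*\le\max\{z,c^{\rm LF}_{\tau-\gamma}(K)\}$, and $c^*=z$ whenever $c^{\rm LF}_\tau(K)\le z$.
\item If $z=z_\tau$ and $K_T\to\{x:u^\top x\le-\Delta\}$ with $|u|=1$, then $\pi_T\to\Phi(\Delta-z_\tau)$.
\end{enumerate}
\end{theorem}

The next theorem shows in what sense these conclusions cannot be improved.

\begin{theorem}\label{thm:bound}\mbox{}
\begin{enumerate}[label=(\alph*)]
\item Let $h=1$ and let $W_t$ be i.i.d.\ under $P_T$. Suppose that Assumptions \ref{ass:size} and \ref{ass:power} hold and that $\Delta_T\to\Delta\in(0,\infty)$. Then every sequence of tests that satisfies \eqref{eq:size}, with $2C$ in place of $C$, has limiting power at most $\Phi(\Delta-z_\tau)$.
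\end{enumerate}
Now consider level-$\tau$ tests of $m\in K$ based on $X\sim\mathcal N(m,I_k)$, where $K\neq\R^k$ is nonempty and closed.
\begin{enumerate}[label=(\alph*),start=2]
\item The power at $m\notin K$ is at most $\Phi(d(m,K)-z_\tau)$. Some test attains this bound at all $m\notin K$ if and only if $K$ is a half-space.
\item Let $K$ be a convex cone. A test that is at least as powerful as $\mathbf 1\{d(X,K)>c^{\rm LF}_\tau(K)\}$ at all $m\notin K$ equals this test almost everywhere.
\end{enumerate}
\end{theorem}

By part (b) and Theorem \ref{thm:power}(c), our test attains the bound in every limit problem in which some test attains it. Part (c) shows that the tolerance $\gamma$ cannot be dispensed with. For a quadrant $K$, we have $c^{\rm LF}_\tau(K)>z_\tau$. At distance $\Delta$ from an edge and far from the vertex, the power of the likelihood ratio test therefore tends to $\Phi(\Delta-c_\tau^{\rm LF}(K))$, which is below the bound. Hence no test is both efficient along the edges and everywhere as powerful as the likelihood ratio test at level $\tau$. Our test has both properties with $\tau-\gamma$ in place of $\tau$.

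\subsection{The Link Function Specifications}

We now read off the limit sets for the links of DLS, assuming that the intercepts stay away from their bounds.

\begin{enumerate}[label=(\arabic*)]
\item \textbf{Joint test, convex or no-crossing link.} Here $\cM$ is described by the intercepts and two nonnegative multipliers, so the limit set is a convex wedge, a half-space or $\R^k$. Under $\mathbb H_0$ and correct specification, it is a wedge with vertex at zero, and the limiting rejection probability is at least $\tau-\gamma$. If exactly one of the rescaled multipliers diverges, it is a half-space. In the example of Theorem \ref{thm:wald}, its boundary passes through zero, and our test rejects with limiting probability $\tau$. For $h=1$, $z=z_\tau$ and large $C$, the bound \eqref{eq:size} is thus an equality for that link and loss.

\item \textbf{Auxiliary test, convex or no-crossing link.} The nuisance weight and its multiplier run along a broken line. Away from its kinks, the limit set is a half-space. At a kink, it is a convex wedge or a union of two half-spaces, and in the latter case $c^*=z_\tau$. For the convex link under correct specification, the Hessian is block diagonal between the VaR and ES parameters. The limit set is then a half-space wherever the VaR weight lies.

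\item \textbf{Linear link.} If $p$ interior coefficients are tested and the others are interior as well, the limit set is an affine subspace of codimension $p$. With $z^2$ equal to the upper $\tau$-quantile of $\chi^2_p$, the test has the local power of the usual robust $\chi^2$ test.
\end{enumerate}

\section{Conclusion}\label{sec:conclusion}

Encompassing is a statement about expected losses and does not require any forecast to be correct. We have given a test that is uniformly valid under this reading of the hypothesis and that is efficient wherever the local null set is a half-space.

Some questions remain open. The power bound over all tests is proved for independent observations; for dependent data, our optimality statements refer to the Gaussian limit problem. The local power results need Assumption \ref{ass:power}, and we do not claim admissibility at corners. All results are asymptotic. The search over candidates makes the test more costly than a Wald test, and its finite-sample behavior, including the best scaling of $\eps$ and $\ell$, has not been studied.

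\section*{References}
{\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=1pt\parsep=0pt}
\item Al Mohamad, D., van Zwet, E., Cator, E. and Goeman, J. (2020). Adaptive critical value for constrained likelihood ratio testing. \emph{Biometrika}, 107.
\item Andrews, D. (1999). Estimation when a parameter is on a boundary. \emph{Econometrica}, 67.
\item Andrews, D. (2001). Testing when a parameter is on the boundary of the maintained hypothesis. \emph{Econometrica}, 69.
\item Berger, R. and Boos, D. (1994). P values maximized over a confidence set for the nuisance parameter. \emph{Journal of the American Statistical Association}, 89.
\item Billingsley, P. (1961). The Lindeberg--L\'evy theorem for martingales. \emph{Proceedings of the American Mathematical Society}, 12.
\item Canen, N. and Song, K. (2025). Simple inference on a simplex-valued weight. arXiv:2501.15692.
\item Cavaliere, G., McCloskey, A., Pedersen, R. and Rahbek, A. (2025). Uniform critical values for likelihood ratio tests in boundary problems. arXiv:2507.19603.
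\item Chaudhuri, S. and Zivot, E. (2011). A new method of projection-based inference in GMM with weakly identified nuisance parameters. \emph{Journal of Econometrics}, 164.
\item Cox, G. and Shi, X. (2023). Simple adaptive size-exact testing for full-vector and subvector inference in moment inequality models. \emph{Review of Economic Studies}, 90.
\item Davydov, Y. (1968). Convergence of distributions generated by stationary stochastic processes. \emph{Theory of Probability and Its Applications}, 13.
\item Dimitriadis, T., Liu, X. and Schnaitmann, J. (2020). Encompassing tests for Value at Risk and Expected Shortfall multi-step forecasts based on inference on the boundary. arXiv:2009.07341.
\item Dimitriadis, T. and Schnaitmann, J. (2021). Forecast encompassing tests for the Expected Shortfall. \emph{International Journal of Forecasting}, 37.
\item Elliott, G., M\"uller, U. and Watson, M. (2015). Nearly optimal tests when a nuisance parameter is present under the null hypothesis. \emph{Econometrica}, 83.
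\item Fan, Y. and Shi, X. (2023). Wald, QLR, and score tests when parameters are subject to linear inequality constraints. \emph{Journal of Econometrics}, 235.
\item Fissler, T. and Ziegel, J. (2016). Higher order elicitability and Osband's principle. \emph{Annals of Statistics}, 44.
\item Fry, J. (2026). Uniformly valid inference under interactive and high-dimensional constraints. arXiv:2608.22002.
\item Giacomini, R. and Komunjer, I. (2005). Evaluation and combination of conditional quantile forecasts. \emph{Journal of Business \& Economic Statistics}, 23.
\item Hsieh, Y.-W., Shi, X. and Shum, M. (2022). Inference on estimators defined by mathematical programming. \emph{Journal of Econometrics}, 226.
\item Kaido, H., Molinari, F. and Stoye, J. (2019). Confidence intervals for projections of partially identified parameters. \emph{Econometrica}, 87.
\item Ketz, P. (2018). Subvector inference when the true parameter vector may be near or at the boundary. \emph{Journal of Econometrics}, 207.
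\item Lee, J., Bhattacharya, A. and Subba Rao, S. (2026). Statistical inference for boundary constrained parameters. arXiv:2610.33321.
\item Li, J. (2025). Inference for constrained extremum estimators. Working paper.
\item McCloskey, A. (2017). Bonferroni-based size-correction for nonstandard testing problems. \emph{Journal of Econometrics}, 200.
\item Newey, W. and West, K. (1987). A simple, positive semi-definite, heteroskedasticity and autocorrelation consistent covariance matrix. \emph{Econometrica}, 55.
\item Niemiro, W. (1992). Asymptotics for M-estimators defined by convex minimization. \emph{Annals of Statistics}, 20.
\item Pollard, D. (1991). Asymptotics for least absolute deviation regression estimators. \emph{Econometric Theory}, 7.
\item Rockafellar, R. T. and Wets, R. (1998). \emph{Variational Analysis}. Springer.
\item Shao, Q.-M. and Yu, H. (1996). Weak convergence for weighted empirical processes of dependent sequences. \emph{Annals of Probability}, 24.
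\item Shapiro, A. (1989). Asymptotic properties of statistical estimators in stochastic programming. \emph{Annals of Statistics}, 17.
\item Shedden, M. and Ekvall, K. O. (2026). Near-boundary asymptotics for profile score statistics. arXiv:2610.33912.
\item Silvapulle, M. (1996). A test in the presence of nuisance parameters. \emph{Journal of the American Statistical Association}, 91.
\item Stein, C. (1956). The admissibility of Hotelling's $T^2$-test. \emph{Annals of Mathematical Statistics}, 27.
\item Takatsu, K. and Kuchibhotla, A. K. (2025). Honest inference for stochastic optimization. arXiv:2501.07772.
\item Volkonskii, V. and Rozanov, Y. (1959). Some limit theorems for random functions I. \emph{Theory of Probability and Its Applications}, 4.
\end{list}}

\appendix
\section{Proofs}\label{app:proofs}

In the proofs, $C$ and $\zeta$ denote positive constants that may change from line to line and do not depend on $T$. A quantity is \emph{negligible} if it is $o_P(\eps^M)$ for every $M$. In particular, $\ell^{-\zeta}$ and $\ell^Cn^{-\zeta}$ are negligible.

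\begin{proof}[Proof of Theorem \ref{thm:limit}]
By \eqref{eq:ftc}, $\rho_t$ is Lipschitz with constant $A_t$. The ergodic theorem therefore gives $L_T\to L$ uniformly, and $\hat\theta_T$ is consistent. Choose $\delta_T\to0$ such that $\sqrt T\delta_T\to\infty$ and $\Prob(|\hat\theta_T-\theta^0|\le\delta_T)\to1$.

We apply Lemma \ref{lem:expansion}, with $T$ in place of $n$, to $f(v)=s_T(\theta^0+v)-s_T(\theta^0)-Hv$. Condition (i) follows from \eqref{eq:convex}. Let $f_1$ be defined like $f$, with $\E_t\psi_t$ in place of $\psi_t$. By (D), $J_t$ is continuous, and (ii) holds with
\[
\omega_T=\Big\|\frac1T\sum_tJ_t(\theta^0)-H\Big\|+\frac1T\sum_t\sup_{|v|\le4\delta_T}\|J_t(\theta^0+v)-J_t(\theta^0)\|=o_P(1).
\]
The summands of $f_2=f-f_1$ are centered and uncorrelated at lags of $h$ or more. Hence
\[
\E|f_2(v)|^2\le\frac{2h}T\,\E\sup_{|u|\le4\delta_T}|\psi_t(\theta^0+u)-\psi_t(\theta^0)|^2=o(1/T),
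\]
because $\psi_t$ is almost surely continuous at $\theta^0$ and $\E A_t^2<\infty$. Integrating the conclusion of the lemma by \eqref{eq:ftc}, we get, uniformly in $|v|\le\delta_T$,
\begin{equation}\label{eq:quad}
L_T(\theta^0+v)-L_T(\theta^0)=s(\theta^0)^\top v+T^{-1/2}G_T^\top v+\tfrac12v^\top Hv+o_P(T^{-1}+|v|^2).
\end{equation}

We have $s(\theta^0)^\top v\ge0$ on $\mathcal C$. Moreover, $s(\theta^0)^\top v+\frac12v^\top Hv\ge|v|^2/C$ for small $v\in\mathcal C$. Otherwise, the directions of a violating sequence would accumulate at a unit vector $\lambda\in\Lambda$ with $\lambda^\top H\lambda\le0$, contradicting (E). The left side of \eqref{eq:quad} is nonpositive at $v=\hat\theta_T-\theta^0$. Thus $\lambda_T=\sqrt T(\hat\theta_T-\theta^0)$ and $\sqrt T s(\theta^0)^\top\lambda_T$ are both $O_P(1)$, so every weak limit of $\lambda_T$ lies in $\Lambda$.

For $\lambda\in\Lambda$, the point $\theta^0+\lambda/\sqrt T$ eventually belongs to the polytope $\Theta$. Comparing it with $\hat\theta_T$ in \eqref{eq:quad} gives
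\[
G_T^\top\lambda_T+\tfrac12\lambda_T^\top H\lambda_T\le G_T^\top\lambda+\tfrac12\lambda^\top H\lambda+o_P(1).
\]
Letting $\lambda$ run through a countable dense set shows that every joint weak limit of $(\lambda_T,G_T)$ solves the stated program. The value of the program is a finite concave function of $G$, and every solution is a supergradient. The solution is therefore unique for Lebesgue-almost all $G$, which proves the convergence.

Under correct specification, $\E_t\psi_t(\theta^0)=0$, so $\Lambda=\mathcal C$. Furthermore,
\[
\sum_{t}\psi_t(\theta^0)=\sum_t\sum_{j=1}^h(\E_t-\E_{t-1})\psi_{t-j}(\theta^0)+O_P(1).
\]
The inner sums form a stationary, ergodic and square integrable martingale difference sequence, and such sequences obey the central limit theorem (Billingsley, 1961).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wald}]
Let $Y_t$ be i.i.d.\ with a positive, bounded and Lipschitz density, all moments, VaR $q$ and ES $e$. Let $X_t$ be i.i.d.\ symmetric signs, independent of the $Y_t$. For small $b>0$ and $0\le\eta<b$, put
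\[
\hat q_{1,t}=q,\qquad\hat q_{2,t}=q+bX_t,\qquad\hat e_{1,t}=e+\eta X_t,\qquad\hat e_{2,t}=e+(\eta+b)X_t .
\]
After shifting $Y_t$ to the left, we may assume that $g^e_t\in(2e,0)$ on $\Theta^+$. On this interval, $\varphi(x)=e/x+\log(-x)$ satisfies $\varphi''>0$ and $\varphi'(e)=0$.

Since $x-\E(x-Y_t)_+/\alpha\le e$, with equality only for $x=q$, we have $\E_t\rho_t\ge\varphi(g^e_t)-1$, with equality only if $g^q_t=q$. Hence $\theta^0_2=1$ and $\theta^0_4=0$. It remains to minimize
\[
\varphi(e+\theta_3+w)+\varphi(e+\theta_3-w),\qquad w=\eta+(1-\theta_1)b .
\]
This expression has a positive derivative in $w>0$, so $\theta^0_1=1$ and $|\theta^0_3|\le\eta$. Thus $\mathbb H_0$ holds. For small $\eta>0$, only the first component of $s(\theta^0)$ is nonzero, and $\Lambda=\{\lambda_1=0,\lambda_2\le0\}$.

The matrices $H$ and $\cI$ are continuous in $\eta$. At $\eta=0$, the matrix $H$ is diagonal and positive definite. The matrix $\cI$ is block diagonal between weights and intercepts, and both blocks have the correlation $\varrho>0$ of $\mathbf 1\{Y_t\le q\}$ and $(q-Y_t)_+$. If $\mu$ and $\sigma^2$ are the mean and variance of $q-Y_t$ given $Y_t\le q$, then
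\[
1-\varrho^2=\frac{\sigma^2}{\sigma^2+(1-\alpha)\mu^2}.
\]
This is positive, so Assumption \ref{ass:limit} holds for small $\eta$. It can be made arbitrarily small by concentrating the tail near one point.

Let $U=(U_1,U_2)\sim\mathcal N(0,\Xi)$, where $\Xi$ has unit diagonal and off-diagonal entry $\varrho$. At $\eta=0$, the critical value is a quantile of $Q=U_+^\top\Xi^{-1}U_+$, with positive parts taken componentwise. As $\varrho>0$, we have $Q\le U^\top\Xi^{-1}U\sim\chi^2_2$. Moreover, $Q=0$ on the negative quadrant, an event of probability at least $1/4$ that is independent of $U^\top\Xi^{-1}U$. For $c=2\log(1/\tau)$, it follows that $\Prob(Q\ge c)\le3\tau/4$. By continuity, for small $\eta$ the estimated critical value is at most $c$ with probability tending to one.

For $\eta>0$, Theorem \ref{thm:limit} gives the limit law of the Wald statistic. As $\eta\downarrow0$, this law tends to that of $(U_2)_+^2/(1-\varrho^2)$, which exceeds $c$ with probability $1-\Phi(\sqrt{c(1-\varrho^2)})$. It suffices to choose first $\varrho$ close to one and then $\eta$ small.
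\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:size}]
Take any sequence $P_T\in\mathcal P_{T,0}$, a minimizer $\theta^0\in\Theta_0$ and $\nu^0=-s(\theta^0)$. It suffices to show that every subsequence has a further subsequence along which $(\theta^0,\nu^0)$ is retained with limiting probability at least $1-\tau$. By Lemma \ref{lem:mixing}(a) and (b), this pair is a candidate with probability tending to one.

Let $\Sigma_T=n\Var(s_T(\theta^0))$. If $\lambda_{\min}(\Sigma_T)<\eps/2$ along a subsequence, then $\lambda_{\min}(\hat\Sigma(\theta^0))<\eps$ with probability tending to one by Lemma \ref{lem:mixing}(b), and the pair is retained.

Otherwise, $\lambda_{\min}(\Sigma_T)\ge\eps/2$ eventually. Lemma \ref{lem:mixing}(b) and (c) then give $\hat x(\theta^0,\nu^0)\tod\xi$. Let $\bar H_T$ be the projection of $\E D(\theta^0)$ on the symmetric matrices with eigenvalues at least $\eps$. Projections on convex sets are contractions, so $\hat H(\theta^0)-\bar H_T$ is negligible. The nonrandom sets $K(\theta^0,\nu^0;\bar H_T,\Sigma_T)$ contain zero and thus converge to some $K$ along a subsequence. By Lemma \ref{lem:geometry}(d), $\hat K(\theta^0,\nu^0)\to K$ in probability. Lemma \ref{lem:geometry}(b) now proves \eqref{eq:size}.

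If $\min_{\Theta_0}L-\min_\Theta L\ge2\eps$, then Lemma \ref{lem:mixing}(b) shows that, with probability tending to one, there is no candidate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:power}]
\emph{Step 1: Expansion of the score.} By \eqref{eq:convex}, the function
\[
r_t(v)=\rho_t(\theta^0+v)-\rho_t(\theta^0)-\psi_t(\theta^0)^\top v+\tfrac12B_t|v|^2
\]
is convex and nonnegative. By (I) and (K), $\E r_t(v)\le C|v|^2$ for small $v$. Its subgradients on $\{|v|\le\delta\}$ are bounded in norm by
\[
\delta^{-1}\sup_{|v|\le2\delta}r_t(v)\le\delta^{-1}\sum_{j,\pm}r_t(\pm2\sqrt k\,\delta\iota_j),
\]
since the ball lies in the convex hull of these $2k$ points. Hence $\sup_{|v|\le\delta}|\psi_t(\theta^0+v)-\psi_t(\theta^0)|$ has expectation $O(\delta)$. Interpolating with (H), we get for every $p<r$ some $\zeta>0$ with
\begin{equation}\label{eq:modulus}
\Big\|\sup_{|v|\le\delta}|\psi_t(\theta^0+v)-\psi_t(\theta^0)|\Big\|_p\le C\delta^\zeta .
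\end{equation}
Let $f(v)=s_T(\theta^0+v)-s_T(\theta^0)-H_Tv$ and $f_1=\E f$. The conditions of Lemma \ref{lem:expansion} follow from \eqref{eq:convex}, from (K), and from \eqref{eq:modulus} and Lemma \ref{lem:mixing}(a) with $p$ close to $r$. So, for any $n^{-1/2}\le\delta_T\to0$,
\begin{equation}\label{eq:lin}
\sup_{|v|\le\delta_T}\frac{|f(v)|}{n^{-1/2}+|v|}=O_P(\delta_T^\zeta).
\end{equation}

\emph{Step 2: Location of the candidates.} Put $\xi_T=-\sqrt n\,\Sigma_T^{-1/2}(s_T(\theta^0)-s(\theta^0))$, so that $\xi_T\tod\xi$ by Lemma \ref{lem:mixing}(c). For $(\theta,\nu)\in\cM$, let $v=\theta-\theta^0$ and let $y$ be the corresponding point of $K_T$. By \eqref{eq:monotone}, $v^\top[s(\theta^0)+H_Tv+\nu]\ge|v|^2/C$. Therefore
\begin{equation}\label{eq:vy}
\sqrt n\,|v|\le C|y|,\qquad-\sqrt n\,\Sigma_T^{-1/2}(s_T(\theta)+\nu)=\xi_T-y-\sqrt n\,\Sigma_T^{-1/2}f(v).
\end{equation}
By Lemma \ref{lem:mixing}(b) and (J), there is a sequence $\delta_T\to0$ such that all candidates satisfy $|v|\le\delta_T$ with probability tending to one. For these, \eqref{eq:lin} and \eqref{eq:vy} give $|y|\le C/\eps+O_P(1)+o_P(1)|y|$. Thus, with probability tending to one, all candidates satisfy $|y|\le\eps^{-2}$.

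\emph{Step 3: Approximation of the test.} Consider all pairs with $|y|\le\eps^{-2}$, for which $|v|\le C\eps^{-2}n^{-1/2}$. Uniformly over them, the following quantities are negligible:
\begin{itemize}
\item $\sqrt nf(v)$, by \eqref{eq:lin};
\item $D(\theta)-H_T$, and hence $\hat H(\theta)-H_T$, by \eqref{eq:lin} with $\delta_T=2/\ell$;
\item $\hat\Sigma(\theta)-\Sigma_T$, by Lemma \ref{lem:mixing}(b), \eqref{eq:modulus} and \eqref{eq:schur} below.
\end{itemize}
In particular, $\lambda_{\min}(\hat\Sigma(\theta))\ge\eps$ for all these pairs with probability tending to one. Since $K(\theta,\nu;H_T,\Sigma_T)=K_T-y$, Lemma \ref{lem:geometry}(d) and \eqref{eq:vy} yield a negligible $\kappa_T$ such that, for all these pairs and all $u\in\R^k$,
\begin{equation}\label{eq:approx}
|\hat x-(\xi_T-y)|\le\kappa_T,\qquad|d(u,\hat K)-d(u,K_T-y)|\le\kappa_T|u| .
\end{equation}
It follows that $d(\hat x,\hat K)=d(\xi_T,K_T)+o_P(1)$ uniformly.

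\emph{Step 4: Conclusion.} A retained candidate satisfies $d(\hat x,\hat K)\le\max(z,R)$. This proves (a).

For (b), fix $\delta>0$. Suppose that, with probability bounded away from zero along a subsequence, some candidate is retained while $d(\xi_T,K)>c^*+\delta$. We can then select one such outcome and candidate for each $T$, with $\xi_T$ bounded and with all errors in Step 3 tending to zero. As $c^*\ge z$, these candidates eventually have $d(\hat x,\hat K)>z$ and hence $|\hat x|\le R$, so that $y$ is bounded. Along a further subsequence, $\xi_T\to\xi_\infty$ and $y\to y_\infty\in K$. By \eqref{eq:approx}, $\hat x\to\xi_\infty-y_\infty$ and $\hat K\to K-y_\infty$. Lemma \ref{lem:geometry}(c) gives $d(\xi_\infty,K)\le c(K-y_\infty)\le c^*$, a contradiction. Letting $\delta\downarrow0$ proves the lower bound.

For the upper bound, choose $(\theta,\nu)$ such that $y$ is a point of $K_T$ nearest to $\xi_T$. Then $y=O_P(1)$ and $v=O_P(n^{-1/2})$. By \eqref{eq:ftc}, \eqref{eq:vy} and Lemma \ref{lem:mixing}(b), this pair is a candidate with probability tending to one. As $|\hat x|=d(\xi_T,K)+o_P(1)$ and $0\in\hat K$, it is retained on the event $\{d(\xi_T,K)<z-\delta\}$, up to an event of vanishing probability. Let $\delta\downarrow0$ and use Lemma \ref{lem:geometry}(a).

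The statements on $c^*$ follow from
\[
\Prob(\xi\notin\cA(K-y,c))\le\min\{\Prob(d(y+\xi,K)>z),\ \Prob(d(y+\xi,K)>c)+\gamma\}.
\]
Part (c) is the case of a half-space, for which $c_\tau^{\rm LF}(K)=z_\tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bound}]
(a) Let $(\theta,\nu)\in\cM$ correspond to a point $y\in K_T$ with $|y|=\Delta_T$. By \eqref{eq:vy} and (K), $\theta-\theta^0=O(T^{-1/2})$ and
\[
w:=s(\theta)+\nu=T^{-1/2}\Sigma_T^{1/2}y+o(T^{-1/2}).
\]
Let $\chi_t$ be the centered version of $\psi_t(\theta)\mathbf 1\{A_t\le T^{1/4}\}$, and let $S=\E\psi_t(\theta)\chi_t^\top$. By (H) and \eqref{eq:modulus}, both $S$ and $\Var\chi_t$ equal $\Sigma_T+o(1)$. Let $Q_T$ be the i.i.d.\ law under which one observation has density $1-\chi_t^\top S^{-1}w$ relative to $P_T$. This density is $1+O(T^{-1/4})$ uniformly, so $Q_T$ satisfies Assumption \ref{ass:size} with $2C$. By construction, $\E_Q\psi_t(\theta)=-\nu$.

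We claim that $\theta$ minimizes the expected loss $L_Q$ over $\Theta$. Let $u_t(v)=\rho_t(\theta+v)-\rho_t(\theta)-\psi_t(\theta)^\top v$. By \eqref{eq:convex}, $|u_t(v)|\le u_t(v)+B_t|v|^2$. By (I) and (K), there is a fixed $\delta>0$ such that, for $|v|\le\delta$ and large $T$, we have $\E u_t(v)\ge|v|^2/C$ and $\E|u_t(v)|\le C|v|^2$. If also $\theta+v\in\Theta$, then
\[
L_Q(\theta+v)-L_Q(\theta)=-\nu^\top v+\E_Qu_t(v)\ge\big(1/C-O(T^{-1/4})\big)|v|^2\ge0 .
\]
For $|v|>\delta$, the same difference is positive by (J), because the increments of $L_Q$ and $L$ differ by $O(T^{-1/4})$. So $Q_T$ satisfies $\mathbb H_0$.

The variables $\chi_t^\top S^{-1}w$ are centered and uniformly $o(1)$, and the sum of their variances tends to $\Delta^2$. The log-likelihood ratio of $Q_T$ to $P_T$ thus converges to $\mathcal N(-\Delta^2/2,\Delta^2)$ under $P_T$. By the Neyman--Pearson lemma and Le Cam's third lemma, a test with asymptotic level $\tau$ under $Q_T$ has limiting power at most $\Phi(\Delta-z_\tau)$ under $P_T$.

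(b) The bound is the Neyman--Pearson bound for testing a nearest point of $K$ against $m$, and the one-sided test attains it for half-spaces. Conversely, a test that attains it at one $m\notin K$ equals the corresponding Neyman--Pearson test almost everywhere. The set on which its power is at most $\tau$ is then a half-space. If the test has level $\tau$ and attains the bound at all $m\notin K$, this set is $K$.

(c) We use the argument of Stein (1956). Write $c=c^{\rm LF}_\tau(K)>0$ and $E=\{x:d(x,K)\le c\}$. Since $d(y+x,K)\le d(x,K)$ for $y\in K$, the vertex is least favorable, and $\Prob(\xi\notin E)=\tau$. The complement of $E$ is a countable union of half-spaces $\{u^\top x>c+\delta\}$, where $\delta>0$ and $u$ is a unit vector in the polar cone of $K$.

Suppose that a test $\varphi$ satisfies $\varphi<1$ on a subset of positive measure of one such half-space. As $u^\top x\le c$ on $E$, we have $\E[(1-\varphi(\xi)-\mathbf 1_E(\xi))\exp(\lambda u^\top\xi)]>0$ for large $\lambda$. So $\varphi$ is less powerful than the likelihood ratio test at $\lambda u\notin K$. A test as in (c) therefore equals one almost everywhere outside $E$. Its level at the vertex forces it to vanish almost everywhere on $E$.
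\end{proof}

\section{Technical Details of the Proofs}\label{app:technical}

\begin{lemma}[Expansion of a Nearly Monotone Map]\label{lem:expansion}
Let $n^{-1/2}\le\delta_T\to0$ and $0<\eta_T\to0$ be nonrandom. Let $f=f_1+f_2$ be random maps from $\{|v|\le4\delta_T\}$ to $\R^k$ such that
\begin{enumerate}[label=(\roman*)]
\item $(f(v)-f(\tilde v))^\top(v-\tilde v)\ge-b_T|v-\tilde v|^2$, where $0\le b_T=O_P(1)$;
\item $|f_1(v)|\le\omega_T|v|$, where $\omega_T$ may be random;
\item $\E|f_2(v)|^2\le\eta_T/n$ for each $v$.
\end{enumerate}
Then $\sup_{|v|\le\delta_T}|f(v)|/(n^{-1/2}+|v|)=O_P(\omega_T+\eta_T^{1/(k+3)})$.
\end{lemma}

\begin{proof}
Let $\kappa=\eta_T^{1/(k+3)}$, which is eventually at most $1/3$. For each scale $\delta=2^jn^{-1/2}\le2\delta_T$ with $j\ge0$, choose a $\kappa\delta$-net of the ball of radius $2\delta$ with at most $C\kappa^{-k}$ points. By Chebyshev's inequality, the probability that $|f_2|>\kappa\delta$ at some point of one of these nets is at most
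\[
\sum_{j\ge0}C\kappa^{-k-2}\eta_T4^{-j}\le C\kappa\to0 .
\]
Outside this event, let $|v|\le\delta$ and $f(v)\ne0$. Choose a net point $\tilde v$ within $\kappa\delta$ of $v+2\kappa\delta f(v)/|f(v)|$. Then $|\tilde v-v|\le3\kappa\delta$, and (i) gives
\[
\kappa\delta|f(v)|\le f(v)^\top(\tilde v-v)\le3\kappa\delta|f(\tilde v)|+9b_T\kappa^2\delta^2 .
\]
Hence $|f(v)|\le(6\omega_T+3\kappa+9b_T\kappa)\delta$. The smallest scale $\delta\ge|v|$ is at most $n^{-1/2}+2|v|$, which proves the claim.
\end{proof}

\begin{lemma}[Consequences of Mixing]\label{lem:mixing}
Let $P_T\in\mathcal P_T$, let $\theta_T\in\Theta$ be nonrandom, and put $\Sigma_T=n\Var(s_T(\theta_T))$.
\begin{enumerate}[label=(\alph*)]
\item If $U_t$ is a function of $W_t$, $p>2$ and $a>p/(p-2)$, then $\Var(T^{-1}\sum_tU_t)\le C\|U_t\|_p^2/n$. In particular, $\|\Sigma_T\|\le C$.
\item The quantities $\sup_{\Theta}|L_T-L-(L_T-L)(\theta_T)|$, $D(\theta_T)-\E D(\theta_T)$ and $\hat\Sigma(\theta_T)-\Sigma_T$ are negligible.
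\item If $\lambda_{\min}(\Sigma_T)\ge\eps/2$, then $\sqrt n\,\Sigma_T^{-1/2}(s_T(\theta_T)-s(\theta_T))\tod\xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The inequality of Davydov (1968) bounds the autocovariance at lag $j$ by $C\mix(j)^{1-2/p}\|U_t\|_p^2$, and (G) gives $\sum_j\mix(j)^{1-2/p}\le Ch$.

(b) Cover $\Theta$ by $O(\kappa^{-k})$ balls of radius $\kappa$. By \eqref{eq:ftc} and (a), the first quantity is $O_P(\kappa+\kappa^{-k/2}n^{-1/2})$, and we take $\kappa=n^{-1/(k+2)}$. By (a), the second is $O_P(\ell n^{-1/2})$.

The weights $w_{tu}$ in $\hat\Sigma$ have row sums at most $h\ell$. For any vectors $x_t$ and $y_t$, therefore,
\begin{equation}\label{eq:schur}
\Big\|\frac1{hT}\sum_{t,u}w_{tu}x_ty_u^\top\Big\|\le\ell\Big(\frac1T\sum_t|x_t|^2\Big)^{1/2}\Big(\frac1T\sum_t|y_t|^2\Big)^{1/2}.
\end{equation}
Centering at $s$ instead of $s_T$ thus changes $\hat\Sigma(\theta_T)$ by $O_P(\ell n^{-1/2})$. With $b=a(1-2/r)>1$, the bias of the resulting estimator is at most
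\[
\frac Ch\sum_j\min\Big(1,\frac{|j|}{h\ell}\Big)\Big(1+\frac{|j|}h\Big)^{-b}\le C\ell^{-\zeta}.
\]
At each lag below $h\ell$, the products of centered scores are bounded in $L^{r/2}$, and their mixing coefficients sum to $O(h\ell)$. Truncating them at $n^{1/4}$ shows that their sample mean deviates from its expectation by $O(n^{(2-r)/8}+n^{1/4}(\ell/n)^{1/2})$ in $L^1$. Summing over the lags and dividing by $h$ multiplies this by at most $2\ell$, and the result is negligible.

(c) Fix a unit vector $u$. Let $U_i$ be the average of $u^\top\Sigma_T^{-1/2}(\psi_t(\theta_T)-s(\theta_T))$ over the $i$th block of $h$ consecutive dates. The statistic of interest has unit variance and equals $n^{-1/2}\sum_{i\le n}U_i$, up to a term that vanishes in $L^2$. The $U_i$ are centered and stationary, with $\|U_i\|_r\le C\eps^{-1/2}$ and mixing coefficients $O(j^{-a})$.

Group them into $J=O(n^{1/3})$ large blocks of length $\lceil n^{2/3}\rceil$, separated by gaps of length $\lceil n^{1/2}\rceil$. By Davydov's inequality, the gaps, the remainder and the covariances between large blocks contribute $O(\eps^{-1}n^{-\zeta})=o(1)$ to the variance. By the inequality of Volkonskii and Rozanov (1959), the characteristic function of the sum of the large blocks differs from the product of their characteristic functions by at most $16J$ times the mixing coefficient across a gap. This is $O(n^{1/3-a/2})=o(1)$.

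Finally, choose $p\in(2,r)$ with $a\ge pr/(2(r-p))$. Under this condition, Theorem 4.1 of Shao and Yu (1996) gives $\E|\sum_{i\le m}U_i|^p\le Cm^{p/2}\|U_1\|_r^p$, where $C$ depends only on $p$, $r$ and the mixing bound. The Lyapunov sum for independent copies of the large blocks is hence $O(\eps^{-p/2}J^{1-p/2})=o(1)$. The Cram\'er--Wold device completes the proof.
\end{proof}

\begin{lemma}[Stability of the Acceptance Region]\label{lem:geometry}
Let $K_j$ and $K$ be closed sets that contain zero.
\begin{enumerate}[label=(\alph*)]
\item For $c>0$, the level set $\{d(\cdot,K)=c\}$ has Lebesgue measure zero; this holds for any nonempty closed set. The map $(K,c)\mapsto\Prob(\xi\in\cA(K,c))$ is continuous.
\item If $K_j\to K$ in probability, $K$ is nonrandom and $x_j\tod\xi$, then $\liminf_j\Prob(x_j\in\cA(K_j))\ge1-\tau$.
\item If $K_j\to K$, $x_j\to x$ and $x_j\in\cA(K_j)$, then $x\in\cA(K)$.
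\item Let $M,\tilde M$ be symmetric with eigenvalues at least $\eps$, and let $S,\tilde S$ be symmetric with eigenvalues in $[\eps/4,C]$. If $\|M-\tilde M\|+\|S-\tilde S\|\le\kappa$, then for all $(\theta,\nu)\in\cM$ and $u\in\R^k$,
\[
|d(u,K(\theta,\nu;M,S))-d(u,K(\theta,\nu;\tilde M,\tilde S))|\le C\kappa\eps^{-3/2}|u| .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Each point of the level set lies on the boundary of an open ball of radius $c$ that does not meet the level set. So the level set has no density point, and it is null by Lebesgue's density theorem. Continuity follows by dominated convergence.

(b) If $c(K)=z$, put $c=z$. Otherwise, take $z\le c<c(K)$, so that $\Prob(\xi\in\cA(K,c))<1-\tau$. In both cases, (a) shows that $c(K_j)\ge c$ with probability tending to one. By the continuous mapping theorem, $\Prob(x_j\in\cA(K_j,c))\to\Prob(\xi\in\cA(K,c))$. Let $c\uparrow c(K)$. Note that no independence of $x_j$ and $K_j$ is needed.

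(c) Suppose that $x\notin\cA(K)$. Then $d(x,K)>z$, so eventually $|x_j|\le R$ and $d(x_j,K_j)\le c(K_j)$. Thus $|x|\le R$, and consequently $d(x,K)>c(K)$. Choose $c$ strictly between these two numbers. The open set $\{u:|u|<R,\ c(K)<d(u,K)<c\}$ meets the segment from zero to $x$, so it has positive probability. Hence $\Prob(\xi\in\cA(K,c))>1-\tau$, and (a) gives $c(K_j)\le c$ eventually. This contradicts $d(x_j,K_j)\to d(x,K)>c$.

(d) Let $y=\sqrt nS^{-1/2}w$ be a point of the first set, where $w=M(\tilde\theta-\theta)+\tilde\nu-\nu$. By \eqref{eq:monotone}, $(\tilde\theta-\theta)^\top w\ge\eps|\tilde\theta-\theta|^2$, so $|\tilde\theta-\theta|\le|w|/\eps$. Replacing $M$ by $\tilde M$ therefore moves $w$ by at most $\kappa|w|/\eps$. Moreover, $\|S^{-1/2}-\tilde S^{-1/2}\|\le C\kappa\eps^{-3/2}$ and $\sqrt n|w|\le C|y|$. So $y$ lies within $C\kappa\eps^{-3/2}|y|$ of the second set, and the same holds with the roles reversed. As both sets contain zero, their points nearest to $u$ have norm at most $2|u|$, which proves the claim.
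\end{proof}

\end{document}
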